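\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in
\advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\subl}[1]{\subsection{}\label{#1}}

\title[Extensions of modules for current algebras]{An application of the Leibniz rule to extensions of modules for current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chari and Greenstein on extensions between irreducible finite-dimensional modules $V$, $W$ for the current algebra $\lie g[t]$ of a simple Lie algebra. We show that composition with $d/dt$ is an isomorphism from $\Hom_{\lie g[t]}(\lie g[t],V^*\otimes W)$ onto $\Ext^1_{\lie g[t]}(V,W)$. The proof needs no weights, no classification of irreducible modules, no spectral sequence and no second cohomology. We also give brief proofs of their realization of a current algebra by means of a free Lie algebra, and of their general description of extensions.
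\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this paper is to compute extensions between irreducible modules for a current algebra by elementary means. Let $\lie g$ be a finite-dimensional complex simple Lie algebra and let $L=\lie g[t]$ be the Lie algebra of polynomials with coefficients in $\lie g$. For $a\in\bc$, let $\lie g_a$ be the adjoint representation of $\lie g$, on which $L$ acts through evaluation at $a$. Chari and Greenstein \cite{CG} proved that if $V$ and $W$ are irreducible finite-dimensional $L$-modules, then
$$
\dim\Ext^1_L(V,W)=\sum_{a\in\bc}\dim\Hom_L(\lie g_a,V^*\otimes W).
$$

Our proof compares two maps. Set $M=V^*\otimes W$. A trace argument gives a polynomial $p$ without multiple roots such that $pL$ annihilates $M$. Composition with $d/dt$ turns a module homomorphism $L\to M$ into a cocycle, and composition with multiplication by $p$ turns a cocycle into a module homomorphism. The second operation is injective on cohomology classes, since $L/pL$ is semisimple. By the Leibniz rule, the first operation followed by the second is multiplication by $p'$, which is invertible modulo $p$. Hence both are isomorphisms, and the formula follows. The one theorem on semisimple Lie algebras that we use is Whitehead's first lemma, that is, complete reducibility.

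The proof in \cite{CG} realizes the current algebra by means of a free Lie algebra and deduces a general description of extensions. It then uses the classification of irreducible modules and a highest weight argument, with an additional case in type $A$. Two other methods are known, both of which apply to more general algebras. Kodera \cite{K} uses the classification together with the structure of Weyl modules. The shortest earlier proofs that we know, and the closest to ours, are those of Neher and Savage \cite{NS} and of Boe, Drupieski, Macedo and Nakano \cite[Theorem~4.2.1]{BDMN}, whose method goes back to Fialowski and Malikov \cite{FM}. They obtain an annihilating ideal from the classification, apply the Hochschild--Serre spectral sequence and both Whitehead lemmas, and decompose the abelianization of the ideal.

We keep the elementary part of that method, namely that a cohomology class is determined by its restriction to the ideal. The Leibniz rule replaces the spectral sequence and the vanishing of $H^2$, and the trace argument replaces the classification. Building cocycles from derivations is a known device: it appears for evaluation modules at one point in \cite[Proposition~3.4]{CM} and \cite[Proposition~3.1]{K}, for current modules in \cite[Theorem~2.1]{Z}, and for self-extensions in the quantum setting in \cite{CMY}. Our observation is that, applied to $L$ itself, it inverts restriction up to a unit, for all $V$ and $W$ at once.

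To cover all three theorems of \cite{CG}, we prove the realization in Section~1 and the general description of extensions in Section~2. The savings there come from standard facts about derivations and cocycles. The main theorem is proved in Section~3, which uses nothing from the earlier sections except the textbook material recalled in~\ref{coc}.

\section{The current algebra as a quotient}

In this section and the next, $\lie a$ is a complex Lie algebra, of any dimension, such that $[\lie a,\lie a]=\lie a$. We obtain \cite[Theorem~1.2]{CG} by restricting a homomorphism of associative algebras.

\subl{not}
We write $xf$ for the element $x\otimes f$ of $\lie a[t]=\lie a\otimes\bc[t]$, and view $\lie a[t]$ as a Lie subalgebra of $U(\lie a)[t]$. The free Lie algebra $F(\lie a)=\bigoplus_{r>0}F^r(\lie a)$ is the Lie subalgebra of the tensor algebra $T(\lie a)$ generated by $\lie a$. The canonical map $\tau:T(\lie a)\to U(\lie a)$ restricts to maps $\tau_r:F^r(\lie a)\to\lie a$. In the diagonal representation $\ad_T$ of $\lie a$ on $T(\lie a)$, each $\ad_T(x)$ is a derivation which preserves $\lie a$, and therefore preserves $F(\lie a)$. Thus the semidirect product $\lie F=\lie a\ltimes F(\lie a)$ is a Lie algebra.

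\subl{real}
Define $\tau[t]:\lie F\to\lie a[t]$ by $x\mapsto x\otimes 1$ on the first factor and by $y\mapsto\tau_r(y)t^r$ on $F^r(\lie a)$.

\begin{thm}
The map $\tau[t]$ is a surjective homomorphism of graded Lie algebras, so that $\lie a[t]\cong\lie F/\ker\tau[t]$. Its kernel is $\bigoplus_{r>0}\ker\tau_r$, and lies in the ideal of $T(\lie a)$ generated by the elements $x\otimes y-y\otimes x-[x,y]$, $x,y\in\lie a$.
\end{thm}

\begin{proof}
On $F(\lie a)$, the map $\tau[t]$ is the restriction of the algebra homomorphism $\Theta:T(\lie a)\to U(\lie a)[t]$ which sends $x\in\lie a$ to $xt$. Moreover,
\begin{equation}\label{equiv}
\Theta(\ad_T(x)y)=[x,\Theta(y)],\qquad x\in\lie a,\ y\in T(\lie a),
\end{equation}
because the elements $y$ for which this holds form a subalgebra containing $1$ and $\lie a$. So $\tau[t]$ is a homomorphism. It is surjective since $[\lie at,\lie at^r]=\lie at^{r+1}$, so that $\lie a$ and $\lie at$ generate $\lie a[t]$. It preserves degrees, and hence its kernel is $\bigoplus_{r>0}\ker\tau_r$. This lies in $\ker\tau$, which is the ideal in the statement.
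\end{proof}

\begin{cor}
Let $\rho:\lie a\to\End(V)$ be a representation, let $\eta:\lie a\to\End(V)$ be linear, and extend $\eta$ to an algebra homomorphism $\eta_T$ on $T(\lie a)$. The assignments $x\mapsto\rho(x)$, $xt\mapsto\eta(x)$ extend to an action of $\lie a[t]$ if and only if $\eta$ is a map of $\lie a$-modules and $\eta_T(\ker\tau_r)=0$ for all $r>0$.
\end{cor}

\begin{proof}
The first condition is necessary since $[x,yt]=[x,y]t$. When it holds, the argument for \eqref{equiv} shows that $\rho$ and $\eta_T$ define a representation of $\lie F$, the only one extending $\rho$ and $\eta$. The second condition says that it factors through $\tau[t]$.
\end{proof}

We denote the resulting module by $V(\rho,\eta)$. Every $\lie a[t]$-module has this form.

\section{Cocycles}

We recall how extensions are described by cocycles, and read off \cite[Theorem~3.4]{CG}.

\subl{coc}
Let $L$ be a Lie algebra and $M$ an $L$-module. A cocycle is a linear map $c:L\to M$ such that
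\begin{equation}\label{cocycle}
c([u,v])=u\,c(v)-v\,c(u),\qquad u,v\in L.
\end{equation}
The space $H^1(L,M)$ consists of the cocycles modulo the coboundaries $\delta m:u\mapsto um$, $m\in M$. For any $L$-modules $V$ and $W$, there is an isomorphism of vector spaces
\begin{equation}\label{exth}
H^1(L,\Hom(V,W))\cong\Ext^1_L(V,W)
\end{equation}
(cf.~\cite[Section~7.4]{W}), which sends the class of $c$ to the class of $V\oplus W$ with the action
\begin{equation}\label{action}
u(v,w)=(uv,\,uw+c(u)v).
\end{equation}
Indeed, a linear splitting puts any extension in this form, the module axiom is \eqref{cocycle}, and changing the splitting by $\psi\in\Hom(V,W)$ adds $\delta\psi$ to $c$. Pulling back or pushing out an extension along a module map composes each $c(u)$ with that map, so Baer sums and scalar multiples correspond to sums and multiples of cocycles.

Whitehead's first lemma states that $H^1(L,M)=0$ if $L$ is a finite-dimensional complex semisimple Lie algebra and $\dim M<\infty$ (cf.~\cite[Chapter~III]{J}).

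\subl{gen}
Let $V_i=V_i(\rho_i,\eta_i)$, $i=1,2$, be $\lie a[t]$-modules. Denote by $\mathcal E$ the set of linear maps $\tilde\eta:\lie a\to\Hom(V_1,V_2)$ for which the pair $(\rho_1\oplus\rho_2,\ (\eta_1\oplus\eta_2)+\tilde\eta)$ defines an $\lie a[t]$-module $V_{\tilde\eta}$ on $V_1\oplus V_2$. By Corollary~\ref{real}, this means that $\tilde\eta$ is a map of $\lie a$-modules and that, for each $r$, the off-diagonal block
$$
x_1\otimes\cdots\otimes x_r\longmapsto
\sum_{j=1}^r\eta_2(x_1)\cdots\eta_2(x_{j-1})\,\tilde\eta(x_j)\,\eta_1(x_{j+1})\cdots\eta_1(x_r)
$$
vanishes on $\ker\tau_r$. Let $\mathcal E_0$ consist of the maps $x\mapsto\eta_2(x)\psi-\psi\eta_1(x)$ with $\psi\in\Hom_{\lie a}(V_1,V_2)$.

\begin{thm}
If $\Ext^1_{\lie a}(V_1,V_2)=0$, then $\tilde\eta\mapsto V_{\tilde\eta}$ induces an isomorphism of vector spaces
$$\mathcal E/\mathcal E_0\cong\Ext^1_{\lie a[t]}(V_1,V_2).$$
\end{thm}

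\begin{proof}
Let $Z$ be the space of cocycles $\lie a[t]\to\Hom(V_1,V_2)$ which vanish on $\lie a$. By hypothesis, every cocycle agrees on $\lie a$ with some $\delta\psi$, so every class has a representative in $Z$. Also, $\delta\psi\in Z$ exactly when $\psi$ is a map of $\lie a$-modules. Hence \eqref{exth} gives
$$
Z/\delta\Hom_{\lie a}(V_1,V_2)\cong\Ext^1_{\lie a[t]}(V_1,V_2).
$$
By \eqref{action}, setting $\tilde\eta(x)=c(xt)$ defines a linear map $Z\to\mathcal E$, and it carries $\delta\Hom_{\lie a}(V_1,V_2)$ onto $\mathcal E_0$. It is injective because $\lie a$ and $\lie at$ generate $\lie a[t]$. It is surjective for the same reason: the action on $V_{\tilde\eta}$ has the triangular form \eqref{action} on these generators, and hence on all of $\lie a[t]$.
\end{proof}

\section{Extensions between irreducible modules}

In this section $\lie g$ is a finite-dimensional complex simple Lie algebra and $L=\lie g[t]$, regarded as an $L$-module by the adjoint action. A prime denotes the derivative with respect to $t$. We shall use several times that $[fL,L]=fL$ for $f\in\bc[t]$, which holds because $[\lie g,\lie g]=\lie g$.

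\subl{main}
Our main result is \cite[Theorem~3.8]{CG}, in the following explicit form. We identify $V^*\otimes W$ with $\Hom(V,W)$.

\begin{thm}
Let $V$ and $W$ be irreducible finite-dimensional $L$-modules.
\begin{enumerate}
\item[(i)] There are isomorphisms
$$
\Ext^1_L(V,W)\cong\Hom_L(L,V^*\otimes W)\cong\bigoplus_{a\in\bc}\Hom_L(\lie g_a,V^*\otimes W).
$$
The extension attached to $\phi\in\Hom_L(L,V^*\otimes W)$ is $V\oplus W$ with $u(v,w)=(uv,\,uw+\phi(u')v)$.
\item[(ii)] The space $\Ext^1_L(\bc,V)$ has dimension one if $V\cong\lie g_a$ for some $a\in\bc$, and is zero otherwise.
\item[(iii)] If $V$ is non-trivial, then $\Ext^1_L(V,V)\ne0$.
\end{enumerate}
\end{thm}

\noindent The proof occupies \ref{ann}--\ref{end}.

\begin{rem}
The module $\lie g_a$ is denoted by $\lie g(\ad,a\ad)$ in \cite{CG}. The hypothesis in (iii) is left implicit there. It is necessary, since $\Ext^1_L(\bc,\bc)=0$ by (ii).
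\end{rem}

\subl{ann}
We need only one fact about irreducible modules. It is usually deduced from their classification, but it follows directly from the trace argument known as Jacobson's lemma (cf.~\cite[Chapter~II]{J}).

\begin{lem}
If $\rho:L\to\End(V)$ is irreducible and finite-dimensional, then $\rho(pL)=0$ for some non-zero polynomial $p$ without multiple roots.
\end{lem}

\begin{proof}
The linear map $\bc[t]\to\Hom(\lie g,\End(V))$, $f\mapsto(x\mapsto\rho(xf))$, has a finite-dimensional target. Let $p$ be a non-zero element of least degree in its kernel. Since $pL=[\lie gp,L]$, we have $\rho(pL)=0$.

Suppose that $a$ is a multiple root of $p$, and set $q=p/(t-a)$ and $N=\rho(qL)$. As $p$ divides $q^2$, the operators in $N$ commute. As $qL=[qL,L]$, the space $N$ is spanned by the operators $C=[A,B]$ with $A\in N$ and $B\in\rho(L)$. Such an operator commutes with $A$, so $C^n=[A,BC^{n-1}]$ has trace zero for all $n\ge1$, and $C$ is nilpotent. Commuting nilpotent operators have a common non-zero null vector. Thus $\{v\in V:Nv=0\}$ is non-zero, and it is a submodule because $qL$ is an ideal. Hence $N=0$, contrary to the choice of $p$.
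\end{proof}

\subl{key}
The next proposition is the main step.

\begin{prop}
Let $M$ be a finite-dimensional $L$-module annihilated by $pL$, where $p\ne0$ has no multiple roots. Then the formula $(D\phi)(u)=\phi(u')$ defines an isomorphism
$$D:\Hom_L(L,M)\longrightarrow H^1(L,M).$$
\end{prop}

\begin{proof}
Let $\phi\in\Hom_L(L,M)$. Applying $\phi$ to $[u,v]'=[u,v']-[v,u']$ shows that $D\phi$ is a cocycle. Note also that
\begin{equation}\label{kill}
\phi(pL)=\phi([pL,L])=(pL)\,\phi(L)=0.
\end{equation}
Hence $\Hom_L(L,M)$ is a module over $\bc[t]/(p)$, with $(f\phi)(u)=\phi(fu)$.

Given a cocycle $c$, set $(Rc)(u)=c(pu)$. Since $pL$ annihilates $M$, we have $R(\delta m)=0$, and \eqref{cocycle} gives $c(p[u,v])=c([u,pv])=u\,c(pv)$. We therefore have a linear map
$$
R:H^1(L,M)\longrightarrow\Hom_L(L,M).
$$
If $Rc=0$, then $c$ descends to a cocycle on $L/pL$. By the Chinese remainder theorem, evaluation at the roots of $p$ is an isomorphism
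\begin{equation}\label{crt}
L/pL\cong\bigoplus_{p(a)=0}\lie g_a
\end{equation}
of Lie algebras and of $L$-modules. So $L/pL$ is semisimple, and $c$ is a coboundary by Whitehead's first lemma. Thus $R$ is injective.

Finally, by the Leibniz rule and \eqref{kill},
$$
(RD\phi)(u)=\phi((pu)')=\phi(p'u)+\phi(pu')=\phi(p'u).
$$
As $p$ has no multiple roots, $p'$ is a unit of $\bc[t]/(p)$, and so $RD$ is bijective. Since $R$ is injective, $D$ is bijective.
\end{proof}

\subl{end}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $p$ be the least common multiple of the polynomials given by Lemma~\ref{ann} for $V$ and $W$. It has no multiple roots, and $pL$ annihilates $M=V^*\otimes W$. By \eqref{exth}, Proposition~\ref{key}, \eqref{kill} and \eqref{crt},
$$
\Ext^1_L(V,W)\cong\Hom_L(L,M)=\Hom_L(L/pL,M)\cong\bigoplus_{p(a)=0}\Hom_L(\lie g_a,M).
$$
If $p(a)\ne0$, then $\lie g_a=(pL)\lie g_a$, whence $\Hom_L(\lie g_a,M)=0$. This proves (i), the formula for the action being \eqref{action}.

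The modules $\lie g_a$ are irreducible, and they are pairwise non-isomorphic since $(t-a)L$ annihilates $\lie g_b$ exactly when $b=a$. So (ii) follows from Schur's lemma and (i) for the pair $(\bc,V)$.

If $V$ is non-trivial, the action $\rho:L\to\End(V)$ is itself a non-zero element of $\Hom_L(L,V^*\otimes V)$. So (iii) also follows from (i).
\end{proof}

\end{document}
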